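\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Area, depth and origin of the breathing mode down-shift in a two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximate theories predict that the breathing mode of a trapped two-dimensional Fermi gas (trap frequency $\omega_0$) falls $4$--$10\%$ below $2\omega_0$ near the Fermi temperature $T_F$. We replace this qualitative prediction by controlled analytical results. At any entropy, we obtain exactly the anomaly of the sum-rule frequency integrated over the BEC-BCS crossover. It forces a down-shift above $1.81k_B$ per atom. At high temperature we determine the hydrodynamic frequency with an error of order $(T_F/T)^2$, uniformly in the interaction strength. The largest down-shift does not fade with temperature: it tends to $29\%$, the lowest frequency being $\sqrt2\,\omega_0[1+1/\ln(2T^2/T_F^2)+\dots]$. Finally, we show that the effect requires three-body collisions. At second order in the fugacity the exact monopole spectrum has no weight below $2\omega_0$, and the shift is positive at every interaction strength.
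\end{abstract}

\maketitle

\section{Introduction}

A scale invariant gas in an isotropic harmonic trap breathes at exactly $2\omega_0$, whatever its temperature \cite{PR}. In two dimensions (2D) a contact interaction has this symmetry classically, but renormalization introduces a scattering length $a$. The resulting shift of the breathing mode measures a quantum anomaly \cite{Olshanii}. For fermions at zero temperature the predicted shift is positive throughout the crossover from a Bose-Einstein condensate (BEC) to a Bardeen-Cooper-Schrieffer (BCS) superfluid \cite{Hofmann12,TR,GY}. It was not resolved at $T\simeq0.4T_F$ \cite{Vogt}. Colder experiments found a small up-shift \cite{Holten,Peppler}, whose size has been attributed to the confinement-induced effective range \cite{Hu19,Yin}.

Much less is known at finite temperature. Chafin and Sch\"afer \cite{CS} obtained the hydrodynamic shift to first order in the fugacity. Their result turns negative as the binding energy grows, and then diverges. Mulkerin, Liu and Hu \cite{MLH} solved the hydrodynamic equation numerically with $T$-matrix and virial equations of state. At $T=0.8T_F$ they found a down-shift peaking near $\ln(k_Fa)=-0.4$. Its size was $4\%$ or $10\%$ depending on the approximation, and they presented it as qualitative. Later work determined the dynamical bulk viscosity at second virial order \cite{Enss,Nishida,Hofmann20,FN}, including a zero-frequency peak due to bound pairs \cite{Nishida,FN}. To our knowledge it has remained open whether a down-shift must occur in the degenerate gas, how large it can become, and what dynamics it requires.

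Here we address these three questions. First, we derive an exact area rule, Eq.~\eqref{area}, which needs no strong-coupling equation of state. Second, we solve the hydrodynamic problem of Ref.~\cite{MLH} at high temperature across the whole crossover, and find the depth and position of the minimum, Eqs.~\eqref{depth} and \eqref{position}. Third, we show that the shift changes sign when atoms and dimers cannot interconvert, Eq.~\eqref{frozen}. Some of the ideas are classical. Partial ionization is known to soften stellar pulsations \cite{Ledoux,Cox}, and the theory of sound in a dissociating gas goes back to Einstein \cite{Einstein}.

Section~\ref{sec:theory} sets out the thermodynamics, and Sec.~\ref{sec:hydro} bounds the hydrodynamic frequency from both sides. The three results are derived in Sec.~\ref{sec:res} and summarized in Sec.~\ref{sec:conc}. The appendices contain the error estimate, the proof of the bounds and the two-body calculation.

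\section{Theory}
\label{sec:theory}

We consider $N$ fermions of mass $m$ in two equally populated spin states, with a zero-range interaction of binding energy $\varepsilon_B=1/(ma^2)$. The trap is $V=m\omega_0^2r^2/2$, and $\hbar=k_B=1$. We write
\begin{equation}
T_F=\frac{k_F^2}{2m}=\sqrt N\omega_0,\quad \theta=\frac T{T_F},\quad b=\beta\varepsilon_B=\frac{2}{\theta(k_Fa)^2}.
\end{equation}
The pressure is $P=(2T/\lambda_T^2)\,p(\alpha,b)$, with $\alpha=\beta\mu$ and $\lambda_T^2=2\pi/(mT)$. The density is $n=2p_\alpha/\lambda_T^2$, where the subscript denotes a derivative. In the local density approximation $\alpha=\alpha_0-v$ with $v=\beta V$, and the number equation becomes
\begin{equation}
p(\alpha_0,b)=\frac1{2\theta^2}.\label{number}
\end{equation}

\subsection{Virial expansion with dimers}

The interaction part of the second virial coefficient is \cite{CS}
\begin{equation}
\nu(b)=e^b-\int_0^\infty\frac{dx}{x}\frac{e^{-bx}}{\pi^2+\ln^2x}.\label{nu}
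\end{equation}
Because of the term $e^b$, an expansion in $z=e^\alpha$ is not uniform in $b$. We therefore treat $z$ and the dimer fugacity $z_d=z^2e^b$ on an equal footing, and write the virial series as
\begin{equation}
p=z+z_d+c_2z^2+\sum_{l\ge3}c_l(b)\,z^{l\bmod2}z_d^{\lfloor l/2\rfloor},\label{series}
\end{equation}
with $c_2=\nu-e^b-1/4$. Our high-temperature hydrodynamic results use one physical input: for some constant $C$ and all $b$,
\begin{equation}
|c_l|,\ |bc_l'|,\ |b^2c_l''|\le C^l.\label{input}
\end{equation}
For $l=2$ this follows from Eq.~\eqref{nu}. For $l\ge3$ it expresses the usual premise of the virial method, that the series converges and that the dimer is the only bound cluster. Equal-mass fermions have no trimer \cite{PP,NPL}, and the atom-dimer and dimer-dimer interactions are repulsive at low energy \cite{NPL,PBS}. We assume Eq.~\eqref{input} and do not prove it. Neither the area rule nor the two-body result uses it.

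The first two terms of Eq.~\eqref{series} describe an ideal mixture in chemical equilibrium \cite{ChinGrimm}. Its atom and dimer densities are $n_a=2z/\lambda_T^2$ and $n_d=2z_d/\lambda_T^2$. For $\theta\gg1$, Eq.~\eqref{number} makes both fugacities small everywhere in the cloud, but their ratio
\begin{equation}
y=n_d/n_a=ze^b
\end{equation}
can take any value.

\subsection{The adiabatic exponent}

Hydrodynamics requires $\Gamma=(\partial\ln P/\partial\ln n)_s$, where $s$ is the entropy per atom. The function $\Psi=\beta P$ is convex in $(\beta,\alpha)$, with $\partial_\alpha\Psi=n$ and $\partial_\beta\Psi=-\mathcal E$, where $\mathcal E$ is the energy density. Let dots denote derivatives at $x=0$ along the line $\beta(1-tx)$, $\alpha+wx$. Then
\begin{equation}
\Gamma\Psi=\max_{t,w}\mathcal F,\qquad \mathcal F=2(\Psi t+\dot\Psi)-\ddot\Psi.\label{varGamma}
\end{equation}
To see this, note that $\Psi t+\dot\Psi=\beta(\mathcal E+P)t+nw$ and $\ddot\Psi=\beta t\dot{\mathcal E}+w\dot n$. The maximum therefore lies at $\dot n=n$, $\dot{\mathcal E}=\mathcal E+P$, which is an adiabatic compression of unit size. There $\mathcal F=\Psi t+\dot\Psi=\beta\dot P$.

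For the ideal mixture $\Psi_0=n_a+n_d$. Each species obeys $\dot n_i=n_iX_i$ and $\ddot n_i=n_i(X_i^2+t^2)$, with $X_a=t+w$ and $X_d=t+2w-bt$. Hence
\begin{equation}
\mathcal F_0=2\Psi_0-\sum_{i=a,d}n_i(X_i-1)^2-\Psi_0(t-1)^2.\label{F0}
\end{equation}
The three variables obey the single constraint
\begin{equation}
(X_d-1)-2(X_a-1)+(1+b)(t-1)=-b.
\end{equation}
By the Cauchy-Schwarz inequality, the minimum of the sum of squares in Eq.~\eqref{F0} is $b^2/W$, where
\begin{equation}
W=\frac1{n_d}+\frac4{n_a}+\frac{(1+b)^2}{n_a+n_d}.\label{W}
\end{equation}
We obtain
\begin{equation}
\Gamma=2-\frac{b^2y}{(1+y)(1+4y)+(1+b)^2y}.\label{Gamma}
\end{equation}
Appendix~\ref{app:error} shows that the rest of the series \eqref{series} changes $\Gamma$ by $O(p)$, uniformly in $b$. Equation~\eqref{Gamma} is smallest at $y=1/2$, where it equals
\begin{equation}
\Gamma_*(b)=2-\frac{b^2}{b^2+2b+10}=1+\frac2b+O(b^{-2}).\label{Gstar}
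\end{equation}
This function decreases from $2$ to $1$ as $b$ grows. The isothermal exponent of the mixture is
\begin{equation}
\Gamma_T\equiv\frac{p_\alpha^2}{p\,p_{\alpha\alpha}}=\frac{(1+2y)^2}{(1+y)(1+4y)}\ge\frac89.\label{GT}
\end{equation}

\section{Hydrodynamic framework}
\label{sec:hydro}

At fixed $\theta$ and $k_Fa$ every local relaxation rate is proportional to $T_F=\sqrt N\omega_0$. Ideal hydrodynamics therefore describes the normal gas for $N\to\infty$. The displacement field obeys $mn\omega^2\mathbf u=\nabla\delta P+\delta n\nabla V$, with $\delta n=-\nabla\cdot(n\mathbf u)$ and $\delta P=-\Gamma P\nabla\cdot\mathbf u-\mathbf u\cdot\nabla P$. For radial flow in 2D, the equilibrium condition $\nabla P=-n\nabla V$ makes the trap terms cancel, leaving
\begin{equation}
mn\omega^2\mathbf u=-\nabla(\Gamma P\,\nabla\cdot\mathbf u).\label{Euler}
\end{equation}
This is the equation solved numerically in Ref.~\cite{MLH}.

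We set $u=\xi(v)/r$ with $\xi(0)=0$, and $\phi=d\xi/dv$. Angular brackets denote the pressure-weighted average, $\langle f\rangle=\int fp\,dv/\int p\,dv$, with $v$ running from $0$ to $\infty$. The breathing mode $\omega_B$ is the lowest solution of Eq.~\eqref{Euler}, so
\begin{equation}
\Lambda\equiv\frac{\omega_B^2}{2\omega_0^2}=\inf_\phi\frac{\langle\Gamma\phi^2\rangle}{Q[\phi]},\quad
Q[\phi]=\frac{\int p_\alpha\xi^2\,dv/v}{\int p\,dv}.\label{Rayleigh}
\end{equation}

Let $\bar\Gamma=\langle\Gamma\rangle$ and $\sigma^2=\langle(\Gamma-\bar\Gamma)^2\rangle$, and let $\Gamma_{\min}$ be the infimum of $\Gamma$ over the cloud. Appendix~\ref{app:bound} proves two statements for a general equation of state. The first is
\begin{equation}
\Gamma_{\min}\le\Lambda\le\bar\Gamma,\label{simple}
\end{equation}
whose upper side is the known scaling estimate \cite{Ledoux,TR}. For the second, suppose that $\inf\Gamma_T>2/3$ and define $q^{-1}=4-2/\inf\Gamma_T$. Then, for $0\le\ell<\Gamma_{\min}/q$,
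\begin{equation}
(\bar\Gamma-\ell)(\Gamma_{\min}-q\ell)\ge\sigma^2\quad\Longrightarrow\quad\Lambda\ge\ell.\label{criterion}
\end{equation}
In particular, if $\Gamma_{\min}>q\bar\Gamma$,
\begin{equation}
\bar\Gamma-\frac{\sigma^2}{\Gamma_{\min}-q\bar\Gamma}\le\Lambda\le\bar\Gamma.\label{twosided}
\end{equation}
This inequality, of Temple's type \cite{Temple}, gives the scaling estimate an error bar of second order in the variation of $\Gamma$. For the ideal mixture, Eq.~\eqref{GT} allows us to take $q=4/7$.

\section{Results and discussion}
\label{sec:res}

\subsection{Area rule at any temperature}

Let $K$ be the equilibrium value of $\hat K=\sum_imr_i^2/2$, and let $\chi''(\omega)$ be the spectral function of $\hat K$. For a macroscopic gas that thermalizes, the $f$-sum rule and the static response give the sum-rule frequency \cite{MS},
\begin{equation}
\bar\omega^2\equiv\frac{\int_0^\infty\omega\chi''d\omega}{\int_0^\infty\omega^{-1}\chi''d\omega}
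=-\frac{2K}{(\partial K/\partial\omega_0^2)_{s,N}}.\label{sumrule}
\end{equation}
This holds in the normal and superfluid phases and does not assume hydrodynamics.

By dimensional analysis, $\omega_0K$ depends only on $m\omega_0a^2$, $s$ and $N$. Since $4\omega_0^2/\bar\omega^2=-\partial\ln K/\partial\ln\omega_0$, it follows that
\begin{equation}
1-\frac{4\omega_0^2}{\bar\omega^2}=\frac12\left(\frac{\partial\ln K}{\partial\ln a}\right)_{s,N,\omega_0}.\label{total}
\end{equation}
At $T=0$ this is equivalent to a relation of Gao and Yu \cite{GY}. Its right side is a total derivative, and both end points are known. For $a\to\infty$ the system is an ideal Fermi gas. For $a\to0$ it is an ideal Bose gas of $N/2$ pointlike dimers with the same total entropy, as in an adiabatic sweep \cite{Carr}. In both limits the virial theorem gives $2\omega_0^2K=E$, with the binding energy omitted. Integrating Eq.~\eqref{total} at fixed $s$, we obtain the area rule
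\begin{equation}
\mathcal I(s)\equiv\int_{-\infty}^{\infty}\!d\ln(k_Fa)\left[1-\frac{4\omega_0^2}{\bar\omega^2}\right]=\frac12\ln\frac{E_{\rm at}(s)}{E_{\rm dim}(s)}.\label{area}
\end{equation}
The strongly interacting equation of state has dropped out.

For large $N$, let $f_k=-{\rm Li}_k(-z_F)$ and $g_k={\rm Li}_k(z_B)$, where $z_F$ and $z_B$ are the central fugacities of the two ideal gases. Then
\begin{align}
\frac{E_{\rm at}}{NT_F}&=\frac{\sqrt2f_3}{f_2^{3/2}},& s&=\frac{3f_3}{f_2}-\ln z_F,\nonumber\\
\frac{E_{\rm dim}}{NT_F}&=\frac{g_3}{\sqrt2g_2^{3/2}},& 2s&=\frac{3g_3}{g_2}-\ln z_B.\label{ideal}
\end{align}
Below $s=3\zeta(3)/[2\zeta(2)]$ the dimers are condensed and $E_{\rm dim}\propto s^{3/2}$. Thus $\mathcal I\to+\infty$ as $s\to0$. For large $s$, Eq.~\eqref{ideal} gives $\mathcal I\simeq\frac12\ln2-s/4$.

The area decreases monotonically between these limits. Each gas obeys $d\ln E/ds=NT/E$ at its own temperature. Since $f_3\ge f_2$ and $g_3\le g_2$, we have $E_{\rm at}\ge2NT$ and $E_{\rm dim}\le NT$. Therefore
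\begin{equation}
d\mathcal I/ds\le-1/4,
\end{equation}
and $\mathcal I$ has exactly one zero, $s_c$. The two branches of Eq.~\eqref{ideal} cross at $\ln z_F\simeq2.6$ and $z_B\simeq0.44$, which gives
\begin{equation}
s_c\simeq1.81.
\end{equation}
This is the entropy of an ideal Fermi gas at $T\simeq0.32T_F$.

For $s>s_c$ we have $\mathcal I\le-(s-s_c)/4<0$. Hence $\bar\omega<2\omega_0$ somewhere on every isentrope that starts above this temperature in the BCS limit. For $s<s_c$ an up-shift must occur somewhere instead. Note that $T/T_F$ varies along an isentrope, and that $\bar\omega$ is a mean over the whole spectrum. Whether the weight below $2\omega_0$ belongs to the oscillating mode is a dynamical question, which we treat next.

The same argument applies to the uniform gas, where $P/n^2$ depends only on $na^2$ and $s$. At fixed $n$ and $s$ it gives $\int(\Gamma-2)\,d\ln a=\frac12\ln(P_{\rm at}/P_{\rm dim})$. This is an exact test for any equation of state used in Eq.~\eqref{Euler}.

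\subsection{Hydrodynamic mode at high temperature}

For the ideal mixture $y=y_0e^{-v}$, and Eq.~\eqref{number} reads
\begin{equation}
y_0(1+y_0)=e^{b-L},\qquad L=\ln(2\theta^2).\label{y0}
\end{equation}
Let $\Lambda_0(b,y_0)$ be the eigenvalue \eqref{Rayleigh} with $p\propto y+y^2$, $p_\alpha\propto y+2y^2$ and $\Gamma$ from Eq.~\eqref{Gamma}. By Appendix~\ref{app:error}, the true profiles of $p$, $p_\alpha$ and $\Gamma$ differ from these by factors $1+O(\theta^{-2})$ at every point. The same is then true of the quotient in Eq.~\eqref{Rayleigh}, so
\begin{equation}
\frac{\omega_B^2}{2\omega_0^2}=\Lambda_0(b,y_0)+O(\theta^{-2})\label{uniform}
\end{equation}
uniformly in $\ln(k_Fa)$. In the rest of this subsection $\Gamma$ and its averages refer to the ideal mixture.

The pressure weight is proportional to $(1+y)dy$, so the upper bound is elementary:
\begin{align}
\Delta\equiv2-\bar\Gamma&=\frac{2b^2}{y_0(2+y_0)}\int_0^{y_0}\frac{y(1+y)\,dy}{1+cy+4y^2}\nonumber\\
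&=\frac{b^2}{2y_0(2+y_0)}\left[y_0-\frac{H_+-H_-}{y_+-y_-}\right].\label{Delta}
\end{align}
Here $c=b^2+2b+6$, $y_\pm=(c\pm\sqrt{c^2-16})/8$ and $H_\pm=y_\pm(y_\pm-1)\ln(1+y_0/y_\pm)$. Equations~\eqref{simple} and \eqref{twosided} supply the lower bounds. For $y_0\to0$ we find $\Delta=b^2e^b/(4\theta^2)$, which is the bound-state term of Ref.~\cite{CS}. Equation~\eqref{Delta} sums that term to all orders and stays below $1$.

At $\theta=0.8$ and $b=5$, or $\ln(k_Fa)=-0.35$, Eq.~\eqref{Delta} gives $\Delta=0.38$ and an upper bound of $1.80\omega_0$. This agrees with the second-order virial curve of Ref.~\cite{MLH}, although $z_d\simeq0.7$ is not small there. At $\theta=2$ and $b=4$, or $k_Fa=1/2$, both central fugacities are below $0.09$. In that case $y_0=2.160$, $\bar\Gamma=1.563$ and $\Gamma_*=26/17$, so
\begin{equation}
1.74<\sqrt{2\Lambda_0}<1.77.
\end{equation}
Up to the correction in Eq.~\eqref{uniform}, the hotter gas has the larger down-shift, about $12\%$.

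We now show that for $\theta\to\infty$
\begin{equation}
\min_a\frac{\omega_B}{\omega_0}=\sqrt2\left[1+\frac1L+O\!\left(\frac{\ln L}{L^2}\right)\right],\label{depth}
\end{equation}
and that the minimum lies at $b=L+O(\ln L)$, that is, at
\begin{equation}
\ln(k_Fa)=-\tfrac12\ln(\theta L/2)+o(1).\label{position}
\end{equation}
The error in Eq.~\eqref{uniform} is exponentially small in $L$, so it is enough to study $\Lambda_0$.

For the upper bound take $y_0=1$, so that $b=L+\ln2$. For $y\le1$, Eq.~\eqref{Gamma} gives
\begin{equation}
\Gamma-1=\frac{1+(2b+6)y+4y^2}{1+cy+4y^2}\le\frac1{1+b^2y}+\frac{2b+10}{b^2}.
\end{equation}
Averaging with the weight $\frac23(1+y)dy\le\frac43dy$, we find
\begin{equation}
\Lambda_0\le1+\frac2b+\frac{10+\frac43\ln(1+b^2)}{b^2}.\label{up}
\end{equation}

For the lower bound we distinguish two cases. Suppose first that $y_0\ge8b^2$. The integrand in Eq.~\eqref{Delta} is at most $1/4$, so $\Delta\le b^2/(2y_0)\le1/16$. Since $1<\Gamma<2$, we also have $\sigma^2\le\langle(2-\Gamma)^2\rangle\le\Delta$. With $\ell=3/2$ and $q=4/7$,
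\begin{equation}
(\bar\Gamma-\ell)(\Gamma_{\min}-q\ell)\ge\frac7{16}\cdot\frac17\ge\sigma^2.
\end{equation}
Equation~\eqref{criterion} gives $\Lambda_0\ge3/2$, so for large $L$ the minimum is not in this range.

Suppose next that $y_0<8b^2$. Equation~\eqref{y0} gives $e^{b-L}<8b^2(1+8b^2)$, and hence $b\le L+4\ln L+O(1)$. Because $\Gamma_*$ is decreasing,
\begin{equation}
\Lambda_0\ge\Gamma_*(b)\ge1+\frac2L-O\!\left(\frac{\ln L}{L^2}\right).
\end{equation}
Together with Eq.~\eqref{up}, this proves Eq.~\eqref{depth}. At the minimum $\Gamma_*(b)$ cannot exceed the bound \eqref{up} obtained at $y_0=1$. This requires $b\ge L-O(\ln L)$ and proves Eq.~\eqref{position}.

The natural expectation that $\omega_B\to2\omega_0$ at high temperature \cite{GY} thus holds at fixed $k_Fa$, but not uniformly. The minimum drifts towards the BEC side, and its depth tends to $1-1/\sqrt2\simeq29\%$. The reason is that for $b\gg1$ the breakup of a few dimers absorbs the work of compression. The motion becomes nearly isothermal, and $\Gamma\to1$.

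\subsection{Role of three-body collisions}

Equation~\eqref{Gamma} assumes that the dimer number follows the oscillation. Let us keep local thermal equilibrium in the ideal mixture, but allow a finite conversion rate \cite{Einstein}. We denote by $R$ the equilibrium number of recombination events per unit area and time. Each event needs a third body, and the rate for three atoms was calculated in Ref.~\cite{NPL}.

Compress a fluid element by $\delta n/n=\epsilon$, and let $\delta$ extra dimers form per unit area. Using $P=\mathcal E+\varepsilon_Bn_d=(n_a+n_d)T$ and $\delta\mathcal E=(\mathcal E+P)\epsilon$, we find
\begin{equation}
\delta P=2P\epsilon+\varepsilon_B\delta,\qquad
\frac{\delta T}T=\epsilon+\frac{(1+b)\delta}{n_a+n_d}.
\end{equation}
The affinity $\beta(\mu_d-2\mu_a)=\ln(n_dT/n_a^2)-b+{\rm const}$ then equals $b\epsilon+W\delta$, with $W$ from Eq.~\eqref{W}. Detailed balance gives $-i\omega\delta=-R(b\epsilon+W\delta)$. Eliminating $\delta$, we obtain
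\begin{equation}
\Gamma(\omega)=2-\frac{2-\Gamma}{1-i\omega\tau},\qquad\tau^{-1}=RW.
\end{equation}
For $\omega_0\tau\ll1$ we recover the previous subsection. For $\omega_0\tau\gg1$, first-order perturbation theory about $\phi=1$ gives $\omega^2=2\omega_0^2\langle\Gamma(\omega)\rangle$. Since $(2-\Gamma)/\tau=b^2RT/P$,
\begin{equation}
\omega=2\omega_0-i\,\frac{b^2\int R\,d^2r}{4(N_a+N_d)},\label{slow}
\end{equation}
where $N_a$ and $N_d$ are the numbers of free atoms and dimers. The down-shift is gone, and the damping measures the recombination rate. As a rough estimate, near the minimum $\tau^{-1}\sim T\theta^{-4}$ up to powers of $L$. Reaching the depth \eqref{depth} then needs $N\gg\theta^6$, up to logarithms.

The need for three-body collisions can also be shown without a rate equation. In Appendix~\ref{app:two} we prove that, through order $z^2$, the exact $\chi''(\omega)$ of the trapped gas vanishes for $0<\omega<2\omega_0$. This holds for all $T$, $\varepsilon_B$ and $\omega_0$. We also evaluate the ratio of moments of that spectrum, $\tilde\omega^2$. Expanding in $z$ first and then taking $\omega_0\ll T,\varepsilon_B$, we find
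\begin{equation}
\frac{\tilde\omega^2}{4\omega_0^2}=1+\frac{J(b)}{8\theta^2},\qquad
J(b)=\int_0^\infty\frac{x\,e^{-x}\,dx}{\pi^2+\ln^2(x/b)}.\label{frozen}
\end{equation}
This shift is positive for every $b$. By contrast, the hydrodynamic result of Ref.~\cite{CS} is
\begin{equation}
\frac{\omega_B^2}{4\omega_0^2}=1-\frac{b^2\nu''(b)}{8\theta^2}=1+\frac{J(b)-b^2e^b}{8\theta^2}.\label{CS}
\end{equation}
Its entire negative part, $-b^2e^b$, comes from readjusting the population of the bound state. The same term is the weight of the zero-frequency viscosity peak of Refs.~\cite{Nishida,FN}. Although Eq.~\eqref{CS} contains only the second virial coefficient, its down-shift cannot be produced by two-body dynamics.

\section{Conclusion}
\label{sec:conc}

We have put the finite-temperature down-shift predicted in Ref.~\cite{MLH} on a controlled footing. The anomaly of the sum-rule frequency, integrated along an isentrope, is fixed by two ideal gases and is negative for $s>s_c\simeq1.81$. Under the virial premise \eqref{input}, the hydrodynamic frequency at high temperature is determined across the whole crossover, and its minimum tends to $\sqrt2\,\omega_0$. This down-shift is caused by atom-dimer conversion. Two-body dynamics alone gives the positive shift \eqref{frozen}.

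All of our results refer to a strictly 2D gas with zero-range interactions. A comparison with experiment will have to include the effective range and axial excitations \cite{Hu19}. The clearest test would vary $N$ at fixed $T/T_F$ and $k_Fa$. This changes $\omega_0\tau$ but not the equation of state, and should carry the mode from Eq.~\eqref{slow} to Eq.~\eqref{uniform}.

\appendix

\section{Uniform error of the ideal mixture}
\label{app:error}

Each correction in Eq.~\eqref{series} adds to $\Psi$ a term $2\lambda_T^{-2}c_l\,z^jz_d^k$, with $j+2k=l$ and $j+k\ge2$. Along the line used in Eq.~\eqref{varGamma}, the logarithm of $\lambda_T^{-2}z^jz_d^k$ has first derivative $t+j(X_a-t)+k(X_d-t)$ and second derivative $t^2$. Also $\dot c_l=-tbc_l'$ and $\ddot c_l=t^2b^2c_l''$. By Eq.~\eqref{input}, the contribution of this term to $\mathcal F$ is bounded by a constant times
\begin{equation}
l^2C^l\lambda_T^{-2}z^jz_d^k\,(1+t^2+jX_a^2+kX_d^2).
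\end{equation}
Put $p_0=z+z_d$. Then $z^jz_d^k\le zp_0^{j+k-1}$ if $j\ge1$, and $z^jz_d^k\le z_dp_0^{j+k-1}$ if $k\ge1$. Since $j+k\ge l/2$, the sum over $l$ converges for small $p_0$ and gives
\begin{equation}
|\mathcal F-\mathcal F_0|\le\epsilon_0\left(\Psi_0+\Psi_0t^2+n_aX_a^2+n_dX_d^2\right),
\end{equation}
with $\epsilon_0=O(p_0)$ independent of $b$.

Using $X^2\le2+2(X-1)^2$ and Eq.~\eqref{F0}, the bracket is at most $9\Psi_0-2\mathcal F_0$. Hence
\begin{equation}
(1+2\epsilon_0)\mathcal F_0-9\epsilon_0\Psi_0\le\mathcal F\le(1-2\epsilon_0)\mathcal F_0+9\epsilon_0\Psi_0.
\end{equation}
Taking maxima shows that $\Gamma$ differs from Eq.~\eqref{Gamma} by $O(p_0)$.

The same sum gives $p=p_0[1+O(p_0)]$ and $p_\alpha=(z+2z_d)[1+O(p_0)]$. Because $p$ increases with $\alpha$, Eq.~\eqref{number} implies $p_0=O(\theta^{-2})$ throughout the cloud. The true central value of $y$ therefore differs from the solution of Eq.~\eqref{y0} by a factor $1+O(\theta^{-2})$. For the ideal mixture, the logarithmic derivatives of $p$, $p_\alpha$ and $\Gamma$ with respect to $y$ are at most $2$ in magnitude. This difference thus also changes the profiles only by factors $1+O(\theta^{-2})$.

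\section{Bounds on the lowest mode}
\label{app:bound}

Write $\xi=vh(v)$ and $\rho=vp_\alpha$, and let primes denote $d/dv$. It suffices to consider smooth $h$ that are constant at large $v$. Since $\xi'^2=(vh^2)'+v^2h'^2$ and $p'=-p_\alpha$, integration by parts gives
\begin{equation}
\int p\,\xi'^2dv=\int\rho h^2dv+\int pv^2h'^2dv.\label{Hardy}
\end{equation}
The first term on the right is $Q[\phi]\int p\,dv$. Thus $Q[\phi]\le\langle\phi^2\rangle$, with equality for constant $\phi$. This proves Eq.~\eqref{simple}.

Next we show that $Q[\phi]\le q\langle\phi^2\rangle$ when $\langle\phi\rangle=0$, using a standard device for spectral gaps \cite{CW}. Since $\int p\,\phi\,dv=\int\rho h\,dv$, the function $h$ has zero mean with weight $\rho$. Define $M=v-2p/p_\alpha$. Then
\begin{equation}
\rho M=-(pv^2)',\qquad M'=3-\frac2{\Gamma_T}\ge q^{-1}-1>0.\label{M}
\end{equation}
For $v_1<v_2$ the Cauchy-Schwarz inequality gives
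\begin{equation}
[h(v_2)-h(v_1)]^2\le[M(v_2)-M(v_1)]\int_{v_1}^{v_2}\frac{h'^2}{M'}dv.
\end{equation}
Multiply by $\rho(v_1)\rho(v_2)/\int\rho\,dv$ and integrate over $v_1<v_2$. The left side becomes $\int\rho h^2dv$. On the right, Eq.~\eqref{M} gives $\int_v^\infty\rho M=-\int_0^v\rho M=pv^2$. We obtain
\begin{equation}
\int\rho h^2dv\le\int\frac{pv^2h'^2}{M'}dv\le\frac{\int pv^2h'^2dv}{q^{-1}-1}.
\end{equation}
With Eq.~\eqref{Hardy}, this is the claimed inequality.

Finally, write a general $\phi$ as $\phi_0+\eta$, with $\phi_0$ constant and $\langle\eta\rangle=0$. The cross term in $Q$ is $2\phi_0\langle\eta\rangle=0$, so $Q[\phi]\le\phi_0^2+q\langle\eta^2\rangle$. For $0\le\ell<\Gamma_{\min}/q$,
\begin{align}
\langle\Gamma\phi^2\rangle-\ell Q&\ge(\bar\Gamma-\ell)\phi_0^2-2\sigma|\phi_0|\langle\eta^2\rangle^{1/2}\nonumber\\
&\quad+(\Gamma_{\min}-q\ell)\langle\eta^2\rangle\nonumber\\
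&\ge\phi_0^2\left[\bar\Gamma-\ell-\frac{\sigma^2}{\Gamma_{\min}-q\ell}\right].
\end{align}
This proves Eq.~\eqref{criterion}. Choosing $\ell$ equal to the left side of Eq.~\eqref{twosided} gives that bound, which is trivial if the left side is negative.

\section{Monopole spectrum at second virial order}
\label{app:two}

Through order $z^2$, $\chi''$ involves only one- and two-atom eigenstates. The operator $\hat K$ separates into center-of-mass and relative parts and conserves angular momentum. In every noninteracting sector it changes the energy by $0$ or $\pm2\omega_0$. The only other sector is the relative $s$ wave of two unlike atoms. Its levels obey \cite{Busch,LHD}
\begin{equation}
\psi(x_n)=\ln\frac{\varepsilon_B}{2\omega_0},\qquad x_n=\frac12-\frac{E_n}{2\omega_0},\label{levels}
\end{equation}
where $\psi$ is the digamma function.

This function increases from $-\infty$ to $\infty$ on $(0,\infty)$ and on each interval $(-n,1-n)$ with $n\ge1$. There is one root in each, which we call $x_0$ and $x_n$. If $x_n<1$, then $x_n-1$ lies in the same interval as $x_{n+1}$, and
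\begin{equation}
\psi(x_n-1)=\psi(x_n)+\frac1{1-x_n}>\psi(x_{n+1}).
\end{equation}
Hence $x_{n+1}<x_n-1$. If $x_0\ge1$ the same conclusion follows from $x_1<0$. Therefore $E_{n+1}-E_n>2\omega_0$ for all $n$, and no transition has $0<\omega<2\omega_0$.

The inverse moment of this discrete spectrum is the static response at fixed level populations. Every energy level is homogeneous of degree one in $(\omega_0,\varepsilon_B)$, so $\omega_0^2\partial_{\omega_0}^2E=\varepsilon_B^2\partial_{\varepsilon_B}^2E$. The expectation value of $\hat K$ in that level is $K_E=\partial E/\partial\omega_0^2$, and it follows that
\begin{equation}
-4\omega_0^2\frac{\partial K_E}{\partial\omega_0^2}=2K_E-\frac{\varepsilon_B^2}{\omega_0^2}\frac{\partial^2E}{\partial\varepsilon_B^2}.
\end{equation}
We take the thermal average and divide by $2K$. For $\omega_0\ll T$ the center of mass contributes a factor $(T/\omega_0)^2$, and to leading order $2\omega_0^2K=2NT=4zT^3/\omega_0^2$. Thus, to first order in $z=1/(2\theta^2)$,
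\begin{equation}
1-\frac{4\omega_0^2}{\tilde\omega^2}=\frac z4\,\beta\sum_ne^{-\beta E_n}\varepsilon_B^2\partial_{\varepsilon_B}^2E_n.\label{iso}
\end{equation}

Let $Z=\sum_ne^{-\beta E_n}$. The factor multiplying $z/4$ in Eq.~\eqref{iso} is identically
\begin{equation}
\sum_ne^{-\beta E_n}(\beta\varepsilon_B\partial_{\varepsilon_B}E_n)^2-\varepsilon_B^2\partial_{\varepsilon_B}^2Z.
\end{equation}
As $\omega_0\to0$, the interaction part of $Z$ tends to the Beth-Uhlenbeck coefficient $\nu(b)$, so the second term tends to $-b^2\nu''$. In the first term, the level $E_0\to-\varepsilon_B$ contributes $b^2e^b$. For $n\ge1$ we have $\psi'(x_n)=\sum_{k\ge0}(x_n+k)^{-2}\ge8$, so Eq.~\eqref{levels} gives $|\varepsilon_B\partial_{\varepsilon_B}E_n|\le\omega_0/4$. These levels together contribute only $O(\beta\omega_0)$. The limit is therefore $b^2(e^b-\nu'')$, which equals $J(b)$ by Eq.~\eqref{nu}. This gives Eq.~\eqref{frozen}.

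\end{document}
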